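\documentclass[a4paper,10pt]{amsart}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of weak uniqueness]{A Short Proof of Weak Uniqueness for the Stochastic Heat Equation with Multiplicative Stable Noise}
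\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of
\begin{equation}\tag{$\star$}
\partial_t Y_t(x)=\tfrac12\Delta Y_t(x)+Y_{t-}(x)^{\beta}\dot L^{\alpha}_{x,t}
\end{equation}
on the real line, where $L^\alpha$ is a spectrally positive $\alpha$-stable white noise. For $1<\alpha<2$ and $\frac1\alpha<\beta<1$, Maitra proved uniqueness in law from any finite initial measure by means of a sequence of approximate dual processes. We give a short, self-contained proof that uses no dual process. Two solutions are averaged over small shifts in time and space, and their Laplace functionals are then compared by a maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

This note is about uniqueness in law for the equation
\begin{equation}\label{eq:spde}
\partial_t Y_t(x)=\tfrac12\Delta Y_t(x)+Y_{t-}(x)^{\beta}\dot L^{\alpha}_{x,t},\qquad t\ge0,\ x\in\R,
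\end{equation}
in which $L^\alpha$ is an $\alpha$-stable white noise whose jumps are all positive. Our purpose is to give an elementary proof of the theorem of Maitra \cite{Mai21} that covers $1<\alpha<2$ and $\frac1\alpha<\beta<1$ (Theorem \ref{thm:main} below).

The Gaussian version of \eqref{eq:spde} corresponds to $\alpha=2$. There the case $\beta=\frac12$ is super-Brownian motion, whose law is identified by duality with a deterministic equation \cite{Per02}. For $\frac12<\beta<1$ the dual is random, and Mytnik \cite{Myt98} obtained weak uniqueness by constructing approximations to it. Pathwise uniqueness for $\beta>\frac34$ is due to Mytnik and Perkins \cite{MP11}. Recently Li, Xiong and Yang \cite{LXY26} proved weak uniqueness for Gaussian equations with a bounded, density-dependent branching rate. They avoid duality by comparing Laplace functionals with those of smooth reference equations, which they analyse through lattice approximations.

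For $1<\alpha<2$, Mytnik \cite{Myt02} constructed weak solutions and proved their uniqueness when $\alpha\beta=1$. Yang and Zhou \cite{YZ17} proved pathwise uniqueness in a region that contains only part of the range considered here. The whole range was treated in \cite{Mai21} by the method of \cite{Myt98}. That proof uses time-changed jump processes built from a semilinear heat equation with measure data, regularity estimates for that equation, and a pointwise moment bound derived from the mild form of \eqref{eq:spde} and a singular Gr\"onwall lemma. None of these is needed below. We use It\^o's formula once, and after that only basic facts about martingales and measures.

\subsection{Model and Main Result}

Let $M_F$ be the space of finite non-negative measures on $\R$ with the weak topology. We write $\ip{\mu}{\psi}=\int\psi\,d\mu$ and $\nm{\mu}_1=\ip{\mu}{1}$, and we identify a function $\psi$ with the measure $\psi(x)\,dx$. The norm of $L^r(\R)$ is $\nm{\cdot}_r$. The Schwartz space is $\mc S$, its non-negative cone is $\mc S_+$, and $C_0$ is the space of continuous functions vanishing at infinity. For $1<r<2$ put
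\[
m_r(dz)=\frac{r(r-1)}{\Gamma(2-r)}\,z^{-1-r}\,dz\quad(z>0),\qquad \phi(y)=e^{-y}-1+y .
\]
For $y\ge0$ we have $0\le\phi(y)\le y$ and the classical formula
\begin{equation}\label{eq:levy}
\int_0^\infty\phi(zy)\,m_r(dz)=y^r .
\end{equation}

Filtrations satisfy the usual conditions. As in \cite{Mai21}, the noise is given by $L^\alpha(dx,ds)=\int_0^\infty z\,\tilde N(dx,dz,ds)$, where $\tilde N$ is a compensated $(\mc F_t)$-Poisson random measure with intensity $dx\,m_\alpha(dz)\,ds$.

We call $Y$ \emph{admissible} if it is an adapted c\`adl\`ag $M_F$-valued process and, almost surely, $Y_t$ is absolutely continuous for a.e.\ $t$. Then $Y_t(x)$ denotes a jointly measurable non-negative version of the density, and $Y_{t-}(x)$ a predictable one. The two agree for a.e.\ $(\omega,t,x)$.

\begin{defn}\label{def:sol}
An admissible process $Y$ is a \emph{weak solution} of \eqref{eq:spde} if its filtered probability space carries a noise $L^\alpha$ such that, for all $\psi\in\mc S$ and $t\ge0$,
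\begin{equation}\label{eq:weak}
\ip{Y_t}{\psi}=\ip{Y_0}{\psi}+\int_0^t\ip{Y_s}{\tfrac12\psi''}\,ds+\int_0^t\!\!\int_\R Y_{s-}(x)^\beta\psi(x)\,L^\alpha(dx,ds).
\end{equation}
\end{defn}

It is understood that the stochastic integral exists, which means that $\int_0^t\ip{Y_s^{\alpha\beta}}{|\psi|^\alpha}\,ds<\infty$ almost surely. We assume no other integrability.

\begin{thm}[Maitra \cite{Mai21}]\label{thm:main}
Let $1<\alpha<2$ and $\frac1\alpha<\beta<1$. Any two weak solutions of \eqref{eq:spde} with the same initial value $Y_0\in M_F$ have the same finite-dimensional distributions.
\end{thm}

\subsection{Proof Strategy}

Set $q=\alpha\beta$, so that $1<q<\alpha$. Apply It\^o's formula to \eqref{eq:weak} and use \eqref{eq:levy} with $r=\alpha$. This shows that for every $\psi\in\mc S_+$ the process
\begin{equation}\label{eq:mp}
M_t(\psi)=e^{-\ip{Y_t}{\psi}}-e^{-\ip{Y_0}{\psi}}-\int_0^te^{-\ip{Y_s}{\psi}}\Big(\ip{Y_s^q}{\psi^\alpha}-\ip{Y_s}{\tfrac12\psi''}\Big)\,ds
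\end{equation}
is a local martingale. From now on, a \emph{solution} is any admissible process with this property, and $Y_0$ may be random. Theorem \ref{thm:main} is thus a special case of the following statement.

\begin{thm}\label{thm:mp}
Let $1<q<\alpha\le2$. Two solutions of the martingale problem \eqref{eq:mp} with the same initial law have the same finite-dimensional distributions.
\end{thm}

A formal computation explains the idea. Let $u(t,\psi)=\E e^{-\ip{Y_t}{\psi}}$, and let $D_x$ denote differentiation in the direction $\delta_x$. Take expectations in \eqref{eq:mp} and expand $Y_t(x)^q$ by \eqref{eq:levy}. The result is a closed linear equation,
\begin{equation}\label{eq:formal}
\partial_tu=\int_\R\tfrac12\psi''(x)D_xu\,dx+\int_\R\psi(x)^\alpha\int_0^\infty\big[u(t,\psi+\lambda\delta_x)-u(t,\psi)-\lambda D_xu\big]\,m_q(d\lambda)\,dx .
\end{equation}
This observation is Mytnik's \cite{Myt98}: the right side is the generator of the dual process that is approximated in \cite{Myt98,Mai21}. We use just one property of this operator, namely that it is non-positive at a maximum. The difference of two solutions of \eqref{eq:formal} should therefore stay non-positive if it starts so.

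Two points need care. First, for a maximum to exist, $u$ should be continuous on a compact set of measures $\psi$, including singular ones. We arrange this by replacing $Y_t(x)$ with $Y_{t+R}(x+U)$, where $R$ and $U$ are small uniform random variables. This preserves \eqref{eq:formal}, which is linear and invariant under translations, and the regularity we need then follows from continuity of translations in $L^q$. Second, the shifted solutions no longer start from the same law. We bound the discrepancy by a small linear function of $\psi$, on which the jump part of \eqref{eq:formal} vanishes. Both steps rest on a single integrated moment bound.

\begin{rem}
Proving uniqueness for a martingale problem by a comparison principle is an established idea; see Costantini and Kurtz \cite{CK15}. Their comparison takes place in the state variable, while ours takes place in the argument of the Laplace functional. Penalising a maximum and mollifying a linear equation are standard devices for PDEs, and recovering fractional moments from \eqref{eq:levy} is classical. Pointwise moment bounds for \eqref{eq:spde} appear in \cite{YZ17,Mai21}. The endpoint $\alpha=2$ of Theorem \ref{thm:mp} is, after a rescaling, the finite-mass case of the theorem of \cite{Myt98}. Like those papers, we say nothing about $\alpha\beta<1$.
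\end{rem}

\textbf{Layout of the paper.} Section \ref{sec:prelim} extends \eqref{eq:mp} to test functions that follow the heat flow, and Section \ref{sec:moment} proves the moment bound. Section \ref{sec:overview} states three propositions and deduces Theorem \ref{thm:mp} from them. They are proved in Section \ref{sec:proofs}. Throughout, $1<q<\alpha\le2$.

\section{Preliminaries}\label{sec:prelim}

Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $P_t\mu=p_t*\mu$, with $P_0$ the identity. For $1<r\le2$ and $\mu\in M_F$,
\begin{equation}\label{eq:heat}
\nm{p_t}_r^r\le t^{-\frac{r-1}2},\qquad \nm{P_t\mu}_r\le\nm{\mu}_1\nm{p_t}_r,\qquad\int_0^Tt^{-\frac{r-1}2}\,dt\le2T^{\frac{3-r}2}.
\end{equation}
For a solution $Y$ let $\sigma_k=\inf\{t:\nm{Y_t}_1>k\}$. The total mass is c\`adl\`ag, so $\sigma_k\uparrow\infty$.

\begin{lem}\label{lem:stopped}
Let $Y$ be a solution, $k\ge1$, $t>0$ and $\theta=t\wedge\sigma_k$. Then $\E\int_0^\theta\nm{Y_s}_q^q\,ds\le e^k$. Moreover, if $\psi\in\mc S_+$ and $\psi_s=P_{t-s}\psi$, then
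\begin{equation}\label{eq:stopped}
\E e^{-\ip{Y_\theta}{\psi_\theta}}=\E e^{-\ip{Y_0}{P_t\psi}}+\E\int_0^\theta e^{-\ip{Y_s}{\psi_s}}\ip{Y_s^q}{\psi_s^\alpha}\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi_n(x)=e^{-x^2/n}$, so that $\nm{\chi_n''}_\infty=2/n$. If the stopping time $\tau$ reduces $M(\chi_n)$, then $\E M_{\theta\wedge\tau}(\chi_n)=0$. Since $\nm{Y_s}_1\le k$ for $s<\theta$, this gives
\[
e^{-k}\,\E\int_0^{\theta\wedge\tau}\ip{Y_s^q}{\chi_n^\alpha}\,ds\le1+kt/n .
\]
Letting $\tau\uparrow\infty$ and then $n\to\infty$ proves the first claim. Consequently, for each $\varphi\in\mc S_+$, the local martingale $M_{\cdot\wedge\theta}(\varphi)$ is dominated by an integrable variable and is a martingale.

The second claim follows by the usual telescoping argument (compare \cite[Lemma 4.3.4]{EK86}). Put $s_i=it/n$. For $s\in(s_i,s_{i+1}]$ write $\underline s=s_i$ and $\bar s=s_{i+1}$, and let $\bar 0=0$. On each interval with $s_i<\theta$, first move the test function from $\psi_{s_i}$ to $\psi_{s_{i+1}}$, and then move the measure from $Y_{s_i}$ to $Y_{s_{i+1}\wedge\theta}$. For the first move use $\partial_s\psi_s=-\frac12\psi_s''$, and for the second use the martingale $M_{\cdot\wedge\theta}(\psi_{s_{i+1}})$. Summing over $i$, we find
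\begin{align*}
\E e^{-\ip{Y_\theta}{\psi_{\bar\theta}}}-\E e^{-\ip{Y_0}{\psi_0}}
={}&\E\int_0^{\bar\theta}e^{-\ip{Y_{\underline s}}{\psi_s}}\ip{Y_{\underline s}}{\tfrac12\psi_s''}\,ds\\
&+\E\int_0^\theta e^{-\ip{Y_s}{\psi_{\bar s}}}\Big(\ip{Y_s^q}{\psi_{\bar s}^\alpha}-\ip{Y_s}{\tfrac12\psi_{\bar s}''}\Big)\,ds .
\end{align*}
The first integrand is bounded by $k\nm{\psi''}_\infty$, and the second by $\nm{\psi}_\infty^\alpha\nm{Y_s}_q^q+k\nm{\psi''}_\infty$. As $n\to\infty$ we have $Y_{\underline s}\to Y_s$ for all but countably many $s$. By dominated convergence the two terms containing $\psi''$ cancel in the limit, and \eqref{eq:stopped} remains.
\end{proof}

Let $k\to\infty$ in \eqref{eq:stopped}, using monotone convergence for the last term. Write the resulting identity for the pairs $(t,\psi)$ and $(t-h,P_h\psi)$ and subtract. For $\psi\in\mc S_+$ and $0\le h\le t$ we obtain
\begin{equation}\label{eq:laplace}
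\E e^{-\ip{Y_t}{\psi}}=\E e^{-\ip{Y_{t-h}}{P_h\psi}}+\int_0^h\E\Big[e^{-\ip{Y_{t-s}}{P_s\psi}}\ip{Y_{t-s}^q}{(P_s\psi)^\alpha}\Big]\,ds .
\end{equation}

\section{Moment Estimate}\label{sec:moment}

The next proposition is the only place where $q<\alpha$ is used.

\begin{prop}\label{prop:moment}
Let $Y$ be a solution with $\E\nm{Y_0}_1^q<\infty$. For each $T_0>0$ there is $C<\infty$ such that
\[
\E\int_0^T\nm{Y_t}_q^q\,dt\le C\,T^{\frac{3-q}2},\qquad 0<T\le T_0 .
\]
\end{prop}

\begin{proof}
In the notation of Lemma \ref{lem:stopped}, set
\[
\xi=\ip{Y_\theta}{\psi_\theta},\qquad\xi_0=\ip{Y_0}{P_t\psi},\qquad J=\E\int_0^\theta\ip{Y_s^q}{\psi_s^\alpha}\,ds<\infty .
\]
For $\lambda>0$, the identity \eqref{eq:stopped} applied to $\lambda\psi$ gives $0\le\E e^{-\lambda\xi}-\E e^{-\lambda\xi_0}\le\lambda^\alpha J$. Dividing by $\lambda$ and letting $\lambda\downarrow0$ shows that $\E\xi=\E\xi_0$. Therefore
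\[
\E\phi(\lambda\xi)\le\E\phi(\lambda\xi_0)+\lambda^\alpha J\qquad\text{and}\qquad\E\phi(\lambda\xi)\le\lambda\,\E\xi_0 .
\]
Fix $a>0$. Integrate against $m_q(d\lambda)$, using the first bound for $\lambda<a$ and the second for $\lambda\ge a$. Since $1<q<\alpha$, \eqref{eq:levy} yields
\begin{equation}\label{eq:xi}
\E\xi^q\le\E\xi_0^q+c\,a^{1-q}\,\E\xi_0+c\,a^{\alpha-q}J,\qquad c=c(\alpha,q).
\end{equation}

Now take $\psi=p_\delta(x-\cdot)$. Then $\xi\ge P_\delta Y_t(x)\ind\{t<\sigma_k\}$, $\xi_0=P_{t+\delta}Y_0(x)$ and $\psi_s=p_{t-s+\delta}(x-\cdot)$. Integrating \eqref{eq:xi} in $x$ and using \eqref{eq:heat}, we get
\[
\E\big[\nm{P_\delta Y_t}_q^q;\,t<\sigma_k\big]\le t^{-\frac{q-1}2}\E\nm{Y_0}_1^q+c\,a^{1-q}\E\nm{Y_0}_1+c\,a^{\alpha-q}\,\E\int_0^{t\wedge\sigma_k}(t-s)^{-\frac{\alpha-1}2}\nm{Y_s}_q^q\,ds .
\]
Integrate over $t\in[0,T]$ and let $\delta\downarrow0$ by Fatou's lemma. With $B_k=\E\int_0^{T\wedge\sigma_k}\nm{Y_t}_q^q\,dt$, this gives
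\[
B_k\le2T^{\frac{3-q}2}\E\nm{Y_0}_1^q+c\,a^{1-q}T\,\E\nm{Y_0}_1+2c\,a^{\alpha-q}T_0^{\frac{3-\alpha}2}B_k .
\]
Choose $a$ so that the coefficient of $B_k$ on the right is $\frac12$. As $B_k<\infty$ by Lemma \ref{lem:stopped}, that term can be absorbed into the left side. Finally use $T\le T_0^{(q-1)/2}T^{(3-q)/2}$ and let $k\to\infty$.
\end{proof}

\section{Overview of the Proof of Theorem \ref{thm:mp}}\label{sec:overview}

In the three propositions below, $Y$ and $\tilde Y$ are solutions with the same initial law, and $\E\nm{Y_0}_1^q<\infty$. Fix $\eta\in(0,1]$. Let $R$ and $U$ be uniform on $[0,\eta]$, independent of each other and of $Y$. For $t\ge0$, $x\in\R$ and $\nu\in M_F$ define
\begin{gather*}
X_t(x)=Y_{t+R}(x+U),\qquad\ip{X_t}{\nu}=\int_\R X_t(x)\,\nu(dx),\\
u(t,\nu)=\E e^{-\ip{X_t}{\nu}},\qquad g(t,\nu,x)=\E\big[X_t(x)^q\,e^{-\ip{X_t}{\nu}}\big].
\end{gather*}
Define $\tilde X$, $\tilde u$ and $\tilde g$ from $\tilde Y$ in the same way, and put $w=u-\tilde u$. Because $R$ has a density, for $\psi\in\mc S_+$ we have
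\begin{equation}\label{eq:shift}
\ip{X_t}{\psi}=\ip{Y_{t+R}}{\psi(\cdot-U)}\quad\text{almost surely.}
\end{equation}
We give $\mc K_a=\{\nu\in M_F:\nm{\nu}_1\le a\}$ the vague topology, that is, convergence against $C_0$. It is then compact and metrizable, and $\nu\mapsto\nm{\nu}_1$ is lower semicontinuous on it.

The first proposition records what the averaging achieves.

\begin{prop}\label{prop:reg}
Let $T,a\in(0,\infty)$.
\begin{itemize}
\item[(a)] The map $(t,x)\mapsto X_t(x)$ from $[0,T]\times\R$ to $L^q(\pr)$ is bounded and uniformly continuous, and it tends to $0$ as $|x|\to\infty$.
\item[(b)] The function $u$ is continuous on $[0,T]\times\mc K_a$, and $g$ is bounded and continuous on $[0,T]\times\mc K_a\times\R$.
\item[(c)] If $\nu\in M_F$ has compact support and $0<h\le t$, then
\begin{equation}\label{eq:evol}
u(t,\nu)=u(t-h,P_h\nu)+\int_0^h\!\!\int_\R g(t-s,P_s\nu,x)\,P_s\nu(x)^\alpha\,dx\,ds .
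\end{equation}
\end{itemize}
\end{prop}

The second bounds the error that the averaging creates at time zero.

\begin{prop}\label{prop:init}
There is a non-negative $f_\eta\in C_0$ such that $\nm{f_\eta}_1\le C\eta^{(4-\alpha-q)/2}$, with $C$ independent of $\eta$, and
\[
w(0,\psi)\le\nm{\psi}_1^{\alpha-1}\ip{\psi}{f_\eta}\qquad\text{for all }\psi\in\mc S_+ .
\]
\end{prop}

The third is the maximum principle, which carries a linear bound forward in time.

\begin{prop}\label{prop:max}
Let $\eps>0$ and let $f\in C_0$ be non-negative. If $w(0,\psi)\le\ip{\psi}{\eps+f}$ for all $\psi\in\mc S_+$, then
\[
w(t,\nu)\le\ip{\nu}{\eps+P_tf}+\eps t\qquad\text{for all }t\ge0,\ \nu\in M_F .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:mp}]
\emph{One time.} Suppose first that $\E\nm{Y_0}_1^q<\infty$, and fix $\eps>0$. The hypothesis of Proposition \ref{prop:max} holds with $f=\eps^{1-\alpha}f_\eta$. Indeed, for $\nm{\psi}_1\le1/\eps$ it follows from Proposition \ref{prop:init}, and for $\nm{\psi}_1>1/\eps$ it follows from $w\le1$. Hence, for $t\ge0$ and $\psi\in\mc S_+$,
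\[
w(t,\psi)\le\eps\big(\nm{\psi}_1+t\big)+\eps^{1-\alpha}\nm{\psi}_\infty\nm{f_\eta}_1 .
\]
Let $\eta\downarrow0$. The last term tends to $0$ because $\alpha+q<4$. By \eqref{eq:shift} and right-continuity of the paths, the left side tends to $\E e^{-\ip{Y_t}{\psi}}-\E e^{-\ip{\tilde Y_t}{\psi}}$. Letting $\eps\downarrow0$ shows that this difference is at most $0$, and by symmetry it equals $0$. The functions $e^{-\ip{\cdot}{\psi}}$, $\psi\in\mc S_+$, are closed under products and generate the Borel $\sigma$-field of $M_F$. So $Y_t$ and $\tilde Y_t$ have the same law.

\emph{Several times.} We now allow any initial law, and argue as in \cite[Theorem 4.4.2]{EK86}. Let $0=t_0<t_1<\cdots$, and suppose that $(Y_{t_0},\dots,Y_{t_n})$ and $(\tilde Y_{t_0},\dots,\tilde Y_{t_n})$ have the same law. This is true for $n=0$. Given a bounded measurable function $F>0$, put
\[
H=F(Y_{t_0},\dots,Y_{t_n})\,e^{-\nm{Y_{t_n}}_1},
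\]
and define $\tilde H$ likewise, so that $\E H=\E\tilde H>0$. Since $H$ is bounded and $\mc F_{t_n}$-measurable, $Y_{t_n+\cdot}$ is a solution under the probability $H\,d\pr/\E H$. Thanks to the exponential factor, its initial mass has a finite $q$th moment. The same is true of $\tilde Y_{t_n+\cdot}$ under the weight $\tilde H$, and the two initial laws agree. By the first step,
\[
\E\big[H\,\ind_A(Y_{t_{n+1}})\big]=\E\big[\tilde H\,\ind_A(\tilde Y_{t_{n+1}})\big]
\]
for every Borel set $A\subset M_F$. As $F$ is arbitrary and the exponential factor is strictly positive, the joint laws agree up to time $t_{n+1}$. This completes the induction.
\end{proof}

\section{Proofs of Key Propositions}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
(a) Let $Z_s(y)=Y_s(y)$ for $s\in[0,T+1]$, and $Z_s(y)=0$ for other $s$. By Proposition \ref{prop:moment}, $Z\in L^q(\Omega\times\R^2)$. For $t,t'\in[0,T]$ we have
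\begin{align*}
\E X_t(x)^q&=\eta^{-2}\,\E\int_t^{t+\eta}\!\!\int_x^{x+\eta}Z_s(y)^q\,dy\,ds,\\
\E|X_t(x)-X_{t'}(x')|^q&\le\eta^{-2}\,\E\iint_{\R^2}|Z_{t+r}(x+z)-Z_{t'+r}(x'+z)|^q\,dz\,dr .
\end{align*}
The first line gives boundedness and decay. The second gives uniform continuity, since translations are continuous in $L^q$.

(b) We claim that $(t,\nu)\mapsto\ip{X_t}{\nu}$ is continuous from $[0,T]\times\mc K_a$ to $L^q(\pr)$. By Minkowski's inequality and (a), it is continuous in $t$ uniformly in $\nu$. Now fix $t$. By (a), piecewise linear interpolation approximates $x\mapsto X_t(x)$ in $L^q(\pr)$, uniformly in $x$, by finite sums $\sum_j\chi_j(x)X_t(x_j)$ with $\chi_j\in C_0$. So $\nu\mapsto\ip{X_t}{\nu}$ is a uniform limit on $\mc K_a$ of the continuous maps $\nu\mapsto\sum_j\ip{\nu}{\chi_j}X_t(x_j)$, and the claim follows. Thus $e^{-\ip{X_t}{\nu}}$ is bounded and continuous in probability, while $X_t(x)^q$ is bounded and continuous in $L^1(\pr)$. This proves (b).

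(c) Apply \eqref{eq:laplace} at time $t+r$ to the test function $\psi(\cdot-z)$, and average over $(r,z)\in[0,\eta]^2$. By \eqref{eq:shift}, this gives \eqref{eq:evol} with any $\psi\in\mc S_+$ in place of $\nu$. If $\nu$ has compact support and $0<\delta<h$, then $P_\delta\nu\in\mc S_+$, and hence
\[
u(t-\delta,P_\delta\nu)=u(t-h,P_h\nu)+\int_\delta^h\!\!\int_\R g(t-s,P_s\nu,x)\,P_s\nu(x)^\alpha\,dx\,ds .
\]
Let $\delta\downarrow0$, using (b) on the left and monotone convergence on the right.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:init}]
Define
\[
K_r(x)=\int_0^r\!\!\int_\R p_s(x-y)^\alpha\,\E\big[Y_{r-s}(y)^q\big]\,dy\,ds,\qquad f_\eta(x)=\eta^{-2}\int_0^\eta\!\!\int_0^\eta K_r(x+z)\,dr\,dz .
\]
Use \eqref{eq:laplace} with $h=t=r$ for both $Y$ and $\tilde Y$, and subtract. The initial terms cancel, and the integral term for $\tilde Y$ is non-negative. Jensen's inequality gives $(P_s\psi)^\alpha\le\nm{\psi}_1^{\alpha-1}(p_s^\alpha*\psi)$. Therefore
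\[
\E e^{-\ip{Y_r}{\psi}}-\E e^{-\ip{\tilde Y_r}{\psi}}\le\int_0^r\E\ip{Y_{r-s}^q}{(P_s\psi)^\alpha}\,ds\le\nm{\psi}_1^{\alpha-1}\ip{\psi}{K_r}.
\]
Replacing $\psi$ by $\psi(\cdot-z)$ and averaging over $(r,z)\in[0,\eta]^2$ gives the bound on $w(0,\psi)$. Next, by \eqref{eq:heat} and Proposition \ref{prop:moment} with $T_0=1$,
\[
\nm{f_\eta}_1=\frac1\eta\int_0^\eta\nm{K_r}_1\,dr\le\frac1\eta\cdot2\eta^{\frac{3-\alpha}2}\,\E\int_0^\eta\nm{Y_s}_q^q\,ds\le C\eta^{\frac{4-\alpha-q}2}.
\]
Finally, $f_\eta$ is a moving average of the integrable function $\eta^{-1}\int_0^\eta K_r\,dr$, so it lies in $C_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Put $G=g-\tilde g$ and
\[
W(t,\nu)=w(t,\nu)-\ip{\nu}{\eps+P_tf}-\eps t .
\]
Suppose that $W$ is positive somewhere. Since $W(t,\nu)\le1-\eps\nm{\nu}_1-\eps t$, it is negative outside the compact set $[0,1/\eps]\times\mc K_{1/\eps}$. On that set it is upper semicontinuous, by Proposition \ref{prop:reg}(b) and the continuity of $t\mapsto P_tf$ in $C_0$. So $W$ has a positive global maximum, attained at some point $(t,\nu)$ that we now fix. Let $S$ be the support of $\nu$.

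\emph{Step 1: $S$ is compact and $t>0$.} The right derivative of $\lambda\mapsto W(t,\nu+\lambda\delta_x)$ at $0$ is
\[
D(x)=-\E\big[X_t(x)e^{-\ip{X_t}{\nu}}\big]+\E\big[\tilde X_t(x)e^{-\ip{\tilde X_t}{\nu}}\big]-\eps-P_tf(x).
\]
By Proposition \ref{prop:reg}(a), $D$ is continuous and tends to $-\eps$ at infinity. Maximality gives $D\le0$ everywhere, and also
\[
\int_\R D\,d\nu=\frac{d}{d\lambda}W(t,\lambda\nu)\Big|_{\lambda=1}=0 .
\]
Hence $D=0$ on $S$, and so $S$ is compact. In particular $P_s\nu\in\mc S_+$ for $s>0$. The hypothesis then gives $W(0,\nu)=\lim_{s\downarrow0}W(0,P_s\nu)\le0$, so $t>0$.

\emph{Step 2: $G(t,\nu,\cdot)<0$ on $S$.} For any $x\in\R$ and $\lambda>0$,
\[
W(t,\nu+\lambda\delta_x)-W(t,\nu)-\lambda D(x)=\E\big[\phi(\lambda X_t(x))e^{-\ip{X_t}{\nu}}\big]-\E\big[\phi(\lambda\tilde X_t(x))e^{-\ip{\tilde X_t}{\nu}}\big].
\]
Integrate against $m_q(d\lambda)$ and use \eqref{eq:levy}. For $x\in S$ we have $D(x)=0$, so
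\[
G(t,\nu,x)=\int_0^\infty\big[W(t,\nu+\lambda\delta_x)-W(t,\nu)\big]\,m_q(d\lambda).
\]
The integrand is non-positive by maximality, and it is strictly negative for $\lambda>1/\eps$. This proves the claim.

\emph{Step 3: $W$ increases along the heat flow.} By Proposition \ref{prop:reg}(b), the function $(s,x)\mapsto G(t-s,P_s\nu,x)$ is bounded and continuous on $[0,t]\times\R$. It is negative on the compact set $\{0\}\times S$. So there is $\delta\in(0,t)$ such that it is negative whenever $s\le\delta$ and $\operatorname{dist}(x,S)\le\delta$. For $0<s\le\delta$, Minkowski's inequality then gives
\[
\int_\R G(t-s,P_s\nu,x)\,P_s\nu(x)^\alpha\,dx\le C\int_{\operatorname{dist}(x,S)>\delta}P_s\nu(x)^\alpha\,dx\le C\nm{\nu}_1^\alpha\int_{|y|>\delta}p_s(y)^\alpha\,dy ,
\]
where $C$ does not depend on $s$. The right side tends to $0$ as $s\downarrow0$. Now use \eqref{eq:evol} for $u$ and $\tilde u$, together with $\ip{\nu}{\eps+P_tf}=\ip{P_h\nu}{\eps+P_{t-h}f}$. As $h\downarrow0$,
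\[
W(t,\nu)-W(t-h,P_h\nu)=-\eps h+\int_0^h\!\!\int_\R G(t-s,P_s\nu,x)\,P_s\nu(x)^\alpha\,dx\,ds\le-\eps h+o(h).
\]
This is negative for small $h$, which contradicts the maximality of $W(t,\nu)$. Hence $W\le0$ everywhere.
\end{proof}

\end{document}
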